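\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ob}[thm]{Observation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
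\newcommand{\sB}{\mathsf B}
\newcommand{\bh}{\mathbf h}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\sod}{\mathbin{\bar\odot}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Classification of $E_0$--Semigroups by Product Systems\\ without Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Skeide classified $E_0$--semigroups on the operator algebras of $W^*$--modules by product systems, up to stable cocycle conjugacy. We remove the stabilization. For every strongly full module $E$ over an arbitrary $W^*$--algebra, the $E_0$--semigroups on $\sB^a(E)$ up to cocycle equivalence correspond one-to-one to the strongly continuous product systems for which $E\sod E_t\cong E$ for each $t$. There is no hypothesis on type, center or countability.

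In particular, a strongly continuous product system over a type II$_1$ factor comes from an $E_0$--semigroup on that factor if and only if it has dimension one. It also follows that every Borel cocycle action of $\R$ on a von Neumann algebra with separable pre-dual can be perturbed to a flow.
\end{abstract}

\section{Introduction}

An $E_0$--semigroup on the algebra $\sB^a(E)$ of adjointable operators on a strongly full $W^*$--module $E$ over $\cB$ has a product system $E^\odot=(E_t)_{t\ge0}$ of $W^*$--correspondences over $\cB$. By construction,
\begin{equation}\label{nec}
E\sod E_t\cong E\quad\text{as right modules, for each }t\ge0.
\end{equation}
We prove that \eqref{nec} is the only restriction which the module imposes on a strongly continuous product system.

\head{Historical introduction.}
Arveson \cite{Arv89,Arv90} showed that product systems of Hilbert spaces are a complete invariant for $E_0$--semigroups on $\sB(H)$, and that all of them occur. Completeness of the invariant was later obtained for type II$_1$ factors by Alevras \cite{Ale04}, and in other settings by Margetts and Srinivasan \cite{MaSr17} and Sawada \cite{Saw19}. The general theory is due to Skeide \cite{Ske16}. He proved that the product system is a complete invariant on each fixed $\sB^a(E)$, and that every strongly full strongly continuous product system occurs on \emph{some} $\sB^a(F)$. His construction yields an infinite module $F$. Accordingly, his one-to-one correspondence \cite[Theorem 12.5]{Ske16} concerns $E_0$--semigroups up to amplification. It does not say which product systems occur on a given algebra, for instance on a type II$_1$ factor.

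For automorphism groups, this is the problem of untwisting a cocycle action of $\R$. Sutherland \cite{Sut80} solved it for properly infinite algebras, and Masuda and Tomatsu \cite{MaTo16} solved it for cocycle actions with the Rohlin property. On arbitrary type II$_1$ factors there are vanishing theorems under freeness assumptions, by Popa \cite{Pop21} for countable amenable groups and by Nishihara \cite{Nis26} for amenable groups with a compact open subgroup. To our knowledge, the case of $\R$ acting on a finite algebra was open.

\head{Motivation.}
One usually wants $E_0$--semigroups on an algebra chosen in advance. Realize the product system by an $E_0$--semigroup $\alpha$ on a large algebra $N=\sB^a(F)$, and write $E=pF$. Then \eqref{nec} says that $\alpha_t(p)\sim p$ for each $t$. The task is to choose partial isometries for these equivalences so that they form a continuous cocycle. In discrete time one iterates a single choice. In continuous time there is no first step, and if $p$ is finite there is no room to integrate over the possible choices.

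\head{Methodological introduction.}
Almost all the work concerns finite $p$. If $\alpha$ fixes the center, we cut a smooth positive element $h$ at a spectral level and ask how much trace flows through the cut. If the flux is zero, damping the outside produces a cocycle. Otherwise we find a \emph{tower}, that is, a spectral measure of locally finite trace which $\alpha$ translates. A finite piece of a tower can be closed up by a nested sequence of approximate gluings of its two ends. If $\alpha$ moves the center, the center is the state space of a Markov process, and stopping times reduce the problem to discrete time.

Several ideas are adapted from other subjects. Averaging over spectral levels goes back to Connes \cite{Con76}. Lemma \ref{eigen} combines Voiculescu's duality for quasicentral approximate units \cite{Voi90} with the Kato--Putnam estimate \cite{Kat68}. Lemma \ref{finite} follows the doubling argument of Colding and Minicozzi \cite{CoMi97} and Kleiner \cite{Kle10}. Lemma \ref{glue} is related to the Connes--St\o rmer theorem \cite{CoSt78} and its version for flows by Houdayer and Marrakchi \cite{HoMa26}, and the gluings are modelled on Rieffel's projections \cite{Rie81}. Section \ref{moving} draws on Ambrose's cross sections \cite{Amb41} and on the stop times of Parthasarathy and Sinha \cite{PaSi87}. We prove all that we need of these.

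\head{Results.}
Section \ref{coc} contains general constructions of cocycles. Sections \ref{crit}--\ref{close} treat a fixed center and Section \ref{moving} a moving one. In Section \ref{class} we obtain, for every $E_0$--semigroup on every $W^*$--algebra, that \emph{a projection with $\alpha_t(p)\sim p$ for all $t$ carries a continuous cocycle} (Theorem \ref{main}). This gives the classification without stabilization (Theorem \ref{classthm}), whose injectivity part is Skeide's. Applications to type II$_1$ factors and to cocycle actions follow. We also note that a conjecture on unit vectors from \cite[Appendix B.1]{Ske16} fails (Example \ref{scal}). We make no claim about the $C^*$--case.

\head{To the reader.}
All $E_0$--semigroups are normal and pointwise strongly continuous. Then $(t,x)\mapsto\alpha_t(x)$ is jointly strongly continuous on bounded sets. We use the comparison theory of projections \cite[Chapter V]{Tak02} freely. By $\K$ we denote a separable infinite-dimensional Hilbert space, with matrix units $e_{ij}$.

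\section{Cocycles on projections}\label{coc}

Let $\alpha$ be an $E_0$--semigroup on a $W^*$--algebra $N$.

\begin{defi}
A projection $p\in N$ is \hl{admissible} if $\alpha_t(p)\sim p$ for all $t\ge0$. A \hl{cocycle on $p$} is a strongly continuous family $(w_t)_{t\ge0}$ in $N$ such that
\begin{equation}\label{cocdef}
w_tw_t^*=p,\qquad w_t^*w_t=\alpha_t(p),\qquad w_{s+t}=w_s\alpha_s(w_t).
\end{equation}
We call $p$ \hl{fixable} if it carries a cocycle.
\end{defi}

Since $\|w_t^*\xi\|=\|p\xi\|$, the adjoints are strongly continuous as well.

\begin{ob}\label{pert}
Fixability passes to orthogonal sums. It also passes to equivalent projections, by $w_t\mapsto vw_t\alpha_t(v^*)$. A cocycle $u$ on $q$ defines an $E_0$--semigroup $\beta_t=u_t\alpha_t(\cdot)u_t^*$ on $qNq$. For $p\le q$, the map $w_t\mapsto w_tu_t$ is a bijection from the $\beta$--cocycles to the $\alpha$--cocycles on $p$.

Put $\cN=N\ot\sB(L^2(\R))$ and $\theta_t=\alpha_t\otimes\Ad S_t$, where $S_t$ is the right shift. This is a perturbation of $\alpha\otimes\id$, so $p$ is fixable for $\alpha$ if and only if $p\otimes e_{11}$ is fixable for $\theta$. Hence \emph{we may and do assume that $N$ is properly infinite}. Then every projection of $\cN$ is equivalent to some $p\otimes e_{11}$, and countable direct sums of projections, such as $p^\infty=p\oplus p\oplus\cdots$, exist up to equivalence.
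\end{ob}

For $x\in N$ let $\pi(x)\in\cN$ be multiplication by the function $t\mapsto 1_{[0,\infty)}(t)\alpha_t(x)$. Note that $\theta_s(\pi(x))=1_{[s,\infty)}\pi(x)$.

\begin{ob}\label{lim}
Let $\tau$ be a faithful normal trace. Suppose that projections $q_j\precsim p$ converge strongly to $q$, and that $\tau(q)=\tau(p)<\infty$. By lower semicontinuity, $\tau(zq)\le\tau(zp)$ for all central projections $z$. So $q\precsim p$, and therefore $q\sim p$.
\end{ob}

\begin{lem}\label{fun}
Let $\mathcal S$ be a set of strongly continuous functions $\R_+\to pN$ that is stable under $a\mapsto a(\cdot+t)$. Suppose that for every $s$ the range projections of the $a(s)$, $a\in\mathcal S$, have supremum $p$, and that $a(s)^*b(s)=\alpha_s(a(0)^*b(0))$ for all $a,b\in\mathcal S$. Then $p$ is fixable.
\end{lem}

\begin{proof}
The formula $w_s\alpha_s(a(0))=a(s)$ defines a partial isometry from $\alpha_s(p)$ to $p$. We have $w_s\alpha_s(w_t)\alpha_{s+t}(a(0))=w_s\alpha_s(a(t))=a(s+t)$, which gives the cocycle identity. As $s'\to s$, we have $w_{s'}\alpha_s(a(0))\to a(s)$ and $w_{s'}(1-\alpha_s(p))\to0$ strongly. So $w$ is continuous.
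\end{proof}

\begin{cor}\label{meas}
Let $N$ have separable pre-dual. If a measurable family $w$ satisfies \eqref{cocdef} for almost all $(s,t)$, then $p$ is fixable.
\end{cor}

\begin{proof}
Use the functions $a(s)=\int_0^\infty f(t)w_{s+t}\,dt$ with $f\in L^1(\R_+)$. They are norm continuous, and $a(s)=w_s\alpha_s(a(0))$ for almost all $s$.
\end{proof}

If a central projection $z$ satisfies $z\le\alpha_t(z)$ for all $t$, then $z\alpha=(z\alpha_t)_{t\ge0}$ is an $E_0$--semigroup on $zN$. If $p$ is admissible for $\alpha$, then $zp$ is admissible for $z\alpha$.

\begin{prop}\label{ext}
In this situation, let $p$ be admissible and let $e\le zp$ be fixable for $z\alpha$. Then there is a projection $q\precsim p$, fixable for $\alpha$, with $zq\sim e$.
\end{prop}

\begin{proof}
The adjoints $u_t$ of a cocycle on $e$ satisfy $u_t^*u_t=e$, $u_tu_t^*=z\alpha_t(e)$ and $u_{s+t}=\alpha_s(u_t)u_s$. So $\alpha_n(u_1)$ embeds $\alpha_n(e)$ into $\alpha_{n+1}(e)$. Placing the successive complements under orthogonal copies of $1$, we find partial isometries $j_n$ with $j_n^*j_n=\alpha_n(e)$ and $j_{n+1}\alpha_n(u_1)=j_n$. Put $j_t=j_n\alpha_t(u_{n-t})$ for $n\ge t$. Then $j_{t'}^*j_t=\alpha_t(u_{t'-t})$ for $t'\ge t$. By Lemma \ref{fun}, applied to the functions $s\mapsto j_{t+s}$, the projection $q=\sup_nj_nj_n^*$ is fixable.

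Since $z\alpha_n(u_1u_1^*)=z\alpha_{n+1}(e)$, we have $zq=j_0j_0^*\sim e$. Finally, $q$ is an increasing limit of projections $j_nj_n^*\precsim p$. So $q\precsim p$, by the center-valued trace where $p$ is finite and by $p^\infty\sim p$ where $p$ is properly infinite.
\end{proof}

The next construction is the one from \cite{Ske06}.

\begin{prop}\label{amp}
If $\alpha_1(e)\sim e$, there is a fixable $q$ with $e^\infty\precsim q\precsim\bigoplus_{t\in\Q_+}\alpha_t(e)^\infty$. In particular, $e^\infty$ is fixable whenever $e$ is admissible.
\end{prop}

\begin{proof}
Let $v^*v=\alpha_1(e)$ and $vv^*=e$. Put $V=\pi(v)S_{-1}$ and $P=\pi(e)1_{[0,1)}$. Then $V$ maps $\pi(e)1_{B+1}$ onto $\pi(e)1_B$ for $B\subset\R_+$, and $\theta_s(V)=1_{[s,\infty)}V$. Hence $w_s=\sum_{k\ge0}V^k1_{[k,k+1)}\theta_s(P)$ is a $\theta$--cocycle on $P$. Let $q$ correspond to $P^\infty$.

The upper bound follows from $P\le(\bigvee_{t\in\Q_+}\alpha_t(e))\otimes1$. For the lower bound, take the supremum of the conjugates of $P$ under a countable dense set of unitaries of $\sB(L^2(\R))$. It has the form $f\otimes1$. By continuity, $f\ge\alpha_t(e)$ for all $t\in[0,1]$, in particular for $t=0$.
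\end{proof}

\section{A criterion for finite projections}\label{crit}

\begin{conv}\label{setting}
In Sections \ref{crit}--\ref{moving}, $N$ has separable pre-dual and center $Z$, and $p$ is a finite admissible projection with central support $1$. We denote by $T$ the extended center-valued trace with $T(p)=1$, and put $\tau=\mu\circ T$ for a faithful normal state $\mu$ on $Z$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the trace.

In Sections \ref{crit}--\ref{close} we also assume that \emph{$\alpha$ fixes $Z$ pointwise}. Then $T\circ\alpha_t=T$ by uniqueness of $T$. The pair $(\cN,\theta)$ satisfies the same assumptions.
\end{conv}

Let $\delta$ be the generator of $\alpha$. It is a $*$--derivation, and $\alpha_t(x)-x=\int_0^t\alpha_s(\delta x)\,ds$ for $x\in D(\delta)$. The following lemma makes precise that a projection without flux through its boundary is fixable.

\begin{lem}\label{flux}
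Let $q$ be a projection with $\tau(q)<\infty$. Let $\chi_n\in qNq\cap D(\delta)$ and $k_n\in qNq$ be self-adjoint, with $k_j\chi_n=k_j$ for $j<n$ and $k_j\chi_n=0$ for $j>n$. Put $d_n=\delta\chi_n+i[k_n,\chi_n]$. If $\|q-\chi_n\|_1\to0$ and $\|qd_nq\|_1\to0$, then $q$ is fixable.
\end{lem}

\begin{proof}
Put $G_m=i\sum_{j\le m}k_j-m(1-q)$, and solve $\xi^m_t=1+\int_0^t\xi^m_s\alpha_s(G_m)\,ds$ by iteration. Then $\xi^m_{s+t}=\xi^m_s\alpha_s(\xi^m_t)$ and $\frac d{dt}\xi^m_t\xi^{m*}_t=-2m\,\xi^m_t\alpha_t(1-q)\xi^{m*}_t$. So the $\xi^m_t$ are contractions, and
\begin{equation}\label{damp}
\int_0^\infty\|q\xi^m_t\alpha_t(1-q)\|_2^2\,dt\le\frac{\tau(q)}{2m}.
\end{equation}
For $m,l\ge n$ we have $G_m\chi_n+\chi_nG_l^*=i[k_n,\chi_n]$. Therefore
\[
q\xi^m_t\alpha_t(\chi_n)\xi^{l*}_tq-\chi_n=\int_0^tq\xi^m_s\alpha_s(d_n)\xi^{l*}_sq\,ds.
\]
Fix $n$. By \eqref{damp} and H\"older's inequality, the contribution of $d_n-qd_nq$ tends to zero in $\|\cdot\|_1$ as $m,l\to\infty$. With $w^m_t=q\xi^m_t\alpha_t(q)$ we obtain
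\[
\limsup_{m,l\to\infty}\ \sup_{t\le t_0}\|w^m_tw^{l*}_t-q\|_1\le2\|q-\chi_n\|_1+t_0\|qd_nq\|_1 .
\]
The right-hand side is arbitrarily small. So $w^m_t$ is Cauchy in $\|\cdot\|_2$, locally uniformly in $t$. The limit $w_t$ is continuous and satisfies $w_tw_t^*=q$ and $w_t^*w_t\le\alpha_t(q)$. The traces agree, so the last inequality is an equality.

Since $\|q\xi^m_t\alpha_t(1-q)\|_2^2\le\tau(q)-\|w^m_t\|_2^2\to0$, we also have $q\xi^m_t\to w_t$ and, likewise, $\xi^m_t\alpha_t(q)\to w_t$. Now pass to the limit in $w^m_{s+t}=q\xi^m_s\,\alpha_s(\xi^m_t\alpha_t(q))$.
\end{proof}

\section{Velocity and towers}\label{vel}

Fix a nonzero projection $p_1\le p$ and a probability density $f\in C_c^\infty(0,\infty)$. Put
\[
h=\int f(t)\alpha_t(p_1)\,dt,\qquad b=\delta h.
\]
Then $0\le h\le1$, and $t\mapsto\alpha_t(h)$ is smooth both in norm and in $\|\cdot\|_1$. Left and right multiplication by $h$ commute on $L^2(N)$. Let $\nu$ be their joint spectral measure on $[0,1]^2$ at the vector $b$.

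The \hl{velocity} $v$ of $h$ is the component of $b$ on the diagonal. It is the $\|\cdot\|_2$--limit of $\frac1s\int_0^se^{iuh}be^{-iuh}\,du$. So $v$ is a self-adjoint element of $N$ that commutes with $h$, and $\tau(bv)=\|v\|_2^2$ is the $\nu$--measure of the diagonal. We treat the cases $v=0$ and $v\ne0$ in turn.

\begin{prop}\label{zero}
If $v=0$, then $q_\lambda=1_{(\lambda,1]}(h)$ is fixable for almost all $\lambda\in[\frac13,\frac23]$.
\end{prop}

\begin{proof}
Let $g$ be smooth and nondecreasing, zero on $(-\infty,0]$ and one on $[1,\infty)$. For $\eta>0$ put $\chi=g((h-\lambda)/\eta)$ and $e=1_{(\lambda,\lambda+\eta]}(h)$. Duhamel's formula for $\delta(e^{ish})$ shows that $\chi\in D(\delta)$, and that $\delta\chi$ is obtained by multiplying $b$ with the divided difference of $g((\cdot-\lambda)/\eta)$ at $(x,y)\in[0,1]^2$. This multiplier is at most $C\min(\eta^{-1},|x-y|^{-1})$, and it vanishes for $x,y>\lambda+\eta$. Hence $(q_\lambda-e)\delta(\chi)(q_\lambda-e)=0$, and
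\[
\|q_\lambda\delta(\chi)q_\lambda\|_1\le2\|e\|_2\,\|e\,\delta\chi\|_2 .
\]
Integrating over $\lambda\in[\frac13,\frac23]$, we find
\[
\int\|e\|_2^2\,d\lambda\le\eta\,\tau(q_{1/3}),\qquad
\int\|e\,\delta\chi\|_2^2\,d\lambda\le\frac{C^2}\eta\int\min\Bigl(1,\frac{\eta^2}{|x-y|^2}\Bigr)d\nu .
\]
The last integral tends to $\|v\|_2^2=0$ as $\eta\to0$. By the Cauchy--Schwarz inequality, $\int\|q_\lambda\delta(\chi)q_\lambda\|_1\,d\lambda\to0$. Along a sequence $\eta_n\to0$ the integrand tends to zero almost everywhere. Apply Lemma \ref{flux} with $k_n=0$.
\end{proof}

\begin{defi}
A \hl{tower} for $\alpha$ is a nonzero projection-valued measure $e$ on $\R_+$ with values in $N$, not necessarily unital, such that $\alpha_t(e(S))=e(S+t)$ and $\tau(e([0,1]))<\infty$.
\end{defi}

For $v\neq0$ we build a tower from distributional solutions of $(\alpha_t(h)-\lambda)\phi(t)=0$. These count the crossings of the level $\lambda$. It is convenient to work first on the circle $\T=\R/2\pi\mathbb Z$.

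Choose a smooth $\varphi\colon\T\to\R_+$ with $\varphi(t)=t$ on $[\frac12,5]$, and put $I=[1,2]$. Let $\cM=N\ot\sB(L^2(\T))$, with its trace $\Tr$, act on $L^2(\T,L^2(N))$. Let $\bh\in\cM$ be multiplication by $\alpha_{\varphi(t)}(h)$, with derivatives $\bh'$ and $\bh''$. For $y\ge1$ put $G_y=(1+\partial_t/y)^{-1}$, and $G=G_1$. Then
\begin{equation}\label{res}
G_y\bh G_y^{-1}=\bh-G_y\bh'/y,\qquad \|G_y1_J(\bh)\|_2^2\le(1+\pi y)\,\tau(1_J(h))
\end{equation}
for Borel sets $J$. Let $K_\lambda\in\cM$ be the kernel projection of $\bh-\lambda-G\bh'$. Its range consists of the vectors $G\phi$ with $\phi$ in the Sobolev space $H^{-1}(\T,L^2(N))$ and $(\bh-\lambda)\phi=0$.

We call $\lambda>0$ \hl{regular} if $\tau(1_{[\lambda-\eta,\lambda+\eta]}(h))=O(\eta)$ as $\eta\to0$. Almost every $\lambda>0$ is regular.

\begin{lem}\label{eigen}
If $v\ne0$, there are a regular $\lambda$ and a nonzero $\phi\in H^{-1}(\T,L^2(N))$, supported in $I$, with $(\bh-\lambda)\phi=0$.
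\end{lem}

\begin{proof}
(i) Let $P$ be the Hardy projection of $L^2(\T)$, and let $a$ be multiplication by $1_I(t)\alpha_t(v)$. The Fourier coefficients of $\bh$ decrease rapidly in $\|\cdot\|_1$. Also $[P,e^{ikt}]$ is $\operatorname{sgn}(k)e^{ikt}$ times a projection onto $|k|$ Fourier modes. So $[P,\bh]\in L^1(\cM)$. Put $X_0=1_IPa$. Since $a$ commutes with $\bh$, we have $C:=i[X_0,\bh]=1_I\,i[P,\bh]a\in L^1(\cM)$. Summing over the Fourier coefficients gives
\[
\Tr C=\frac1{2\pi}\int_I\tau(\alpha_t(b)\alpha_t(v))\,dt=\frac{\|v\|_2^2}{2\pi}>0 .
\]

(ii) We work in the corner $1_I\cM1_I$. Choose a positive $\omega_0$ there, of finite trace and full support. Let $\kappa$ be the infimum of $\|[\bh,\omega]\|_1$ over all bounded $\omega\ge\omega_0$ of finite trace. We claim that $\kappa>0$.

Otherwise, for each $n$ choose such an $\omega$ with $\|[\bh,\omega]\|_1\le n^{-2}$, and put $\omega_n=n\omega(1+n\omega)^{-1}$. The resolvent identity gives $\|[\bh,\omega_n]\|_1\le1/n$. Operator monotonicity gives $n\omega_0(1+n\omega_0)^{-1}\le\omega_n\le1$, so $\omega_n\to1$ strongly. Then $\Tr C=\lim\Tr(C\omega_n)=\lim\Tr(X_0\,i[\bh,\omega_n])=0$, a contradiction.

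By the Hahn--Banach theorem there is a self-adjoint contraction $X$ in the corner with $\Tr(i[X,\bh]\omega)=\Tr(X\,i[\bh,\omega])\ge\kappa$ for all these $\omega$. So $i[X,\bh]=A^2$ for some nonzero $A\ge0$. Compressing by $1_J(\bh)$ for an interval $J$, and subtracting the midpoint of $J$ from $\bh$, we get $\|1_J(\bh)A\|^2\le|J|$.

(iii) By \eqref{res} and (ii),
\[
\|G1_J(\bh)A\|_2^2\le(1+\pi)\,\tau(1_J(h))\,|J| .
\]
So $m(\lambda)=G1_{(\lambda,1]}(\bh)A$ is a locally absolutely continuous function from $(0,1]$ to the Hilbert space $L^2(\cM)$. It is not constant, because $G$ is injective, $A\ne0$ and $1_{\{0\}}(\bh)A=0$. Choose a regular $\lambda$ at which $m'(\lambda)$ exists and is nonzero. For $J=(\lambda,\lambda+\eta]$,
\[
(\bh-\lambda-G\bh')\,G1_J(\bh)A=G(\bh-\lambda)1_J(\bh)A
\]
has $2$--norm $O(\eta^2)$. Thus $K_\lambda m'(\lambda)=m'(\lambda)$. Moreover, $m'(\lambda)$ lies in the closure of $G1_IL^2(\cM)$. Since $L^2(\cM)=L^2(\T,L^2(N))\otimes\overline{L^2(\T)}$, any nonzero slice of $m'(\lambda)$ is of the form $G\phi$ with $\phi$ as required.
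\end{proof}

\begin{lem}\label{finite}
If $\lambda$ is regular, then $\Tr K_\lambda<\infty$.
\end{lem}

\begin{proof}
Let $K\le K_\lambda$ be a projection with $0<d:=\Tr K<\infty$. We bound $d$. Put $\Phi_y=G_y^2G^{-1}K$ and $Q_y=\Phi_y^*\Phi_y$, so that $Q_1\le Q_y\le y^2K$. Since $Q_1$ is injective on $K$, we may assume that it is invertible in $K\cM K$, after decreasing $d$ by an arbitrarily small amount. Let $\Pi_y=\Phi_yQ_y^{-1}\Phi_y^*$ be the range projection of $\Phi_y$. From $y\frac d{dy}|G_y|^4=4(1-|G_y|^2)|G_y|^4$ we get
\[
y\frac d{dy}\Tr\log Q_y=4d-4\|G_y\Pi_y\|_2^2 .
\]
But $\Tr\log Q_y\le2d\log y$. So there are arbitrarily large $y$ with $\|G_y\Pi_y\|_2^2\ge d/4$.

By \eqref{res}, $G_y^2\bh G_y^{-2}=\bh-2G_y\bh'/y+G_y^2\bh''/y^2$, and this operator acts as $\lambda$ on the range of $\Phi_y$. Hence $\|(\bh-\lambda)\Pi_y\|\le c/y$ with $c=2\|\bh'\|+\|\bh''\|+1$. For $J=[\lambda-4c/y,\lambda+4c/y]$ this gives $\|(1-1_J(\bh))\Pi_y\|\le\frac14$. At the values of $y$ chosen above,
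\[
\tfrac12\sqrt d\le\|G_y1_J(\bh)\|_2+\tfrac14\sqrt d,\qquad\text{so}\qquad d\le16(1+\pi y)\,\tau(1_J(h)).
\]
By regularity, the right-hand side has a bound for large $y$ that does not depend on $K$.
\end{proof}

\begin{prop}\label{tower}
If $v\ne0$, there is a tower for $\theta$.
\end{prop}

\begin{proof}
Take $\lambda$ and $\phi$ from Lemma \ref{eigen}, and put $R=(1+\partial_t)^{-1}=\int_0^\infty e^{-u}S_u\,du$ on the line. For $s\ge1$ let $D_s\in\cN$ be the part under $1_{[s,\infty)}$ of the kernel projection of
\[
B_s=(\pi(h)-\lambda-R\pi(b))1_{[s,\infty)}.
\]
Its range consists of all $\psi\in L^2([s,\infty),L^2(N))$, extended by zero, with $(\alpha_t(h)-\lambda)(\psi+\psi')=0$. Since $\theta_u(B_s)=B_{s+u}$, we have $\theta_u(D_s)=D_{s+u}$. So $D_s$ decreases continuously to $0$. Also $D_1\ne0$, because its range contains $R\phi$.

Let $\zeta\in C_c^\infty(\frac12,5)$ be one near $I$. The map $\psi\mapsto G(\zeta(\psi+\psi'))$, from the line to the circle, is bounded and right $N$--linear. It sends the range of $D_1$ into that of $K_\lambda$. If it annihilates $\psi$ in the range of $D_1$, then $\psi+\psi'$ is supported in $[2,\infty)$, and hence so is $\psi$. It is therefore injective on the range of $D_1-D_2$, and $\Tr(D_1-D_2)\le\Tr K_\lambda<\infty$. Put $e((s,t])=D_{1+s}-D_{1+t}$.
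\end{proof}

\section{Closing up a tower}\label{close}

Let $e$ be a tower for $\alpha$. Additivity gives $T(e(S))=|S|\,T(e([0,1]))$. In particular, intervals of equal length have equivalent projections. We rescale $\tau$ so that $\tau(e(S))=|S|$, and write $g(x)=\int g\,de$. For $g\in C_c^\infty(0,\infty)$ we have $\delta(g(x))=-g'(x)$.

Fix $I=[c,c+\ell]$ with $c>0$, and $J=I+L$ with $L>\ell$. We seek an almost invariant partial isometry from $e(J)$ to $e(I)$. For $S\subset I$ put $\hat e(S)=e(S)+e(S+L)$. On the finite algebra $M=\hat e(I)N\hat e(I)$ we measure invariance by
\[
\cE(y)=\sup\bigl\{\|\alpha_t(y)\hat e(S)-\hat e(S)y\|_2\colon0\le t\le\ell,\ S\subset[c+t,c+\ell]\text{ an interval}\bigr\}.
\]
We have $\cE(y)\le2\|y\|_2$ and $\cE(yy')\le\|y\|\cE(y')+\cE(y)\|y'\|$, and $\cE$ vanishes at $e(I)$ and $e(J)$. If $y=y^*$ and $F$ is $1$--Lipschitz with $F(0)=0$, then $\cE(F(y))\le\cE(y)$. This follows from the joint spectral theorem for left and right multiplication.

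\begin{lem}\label{family}
For $0<\eta<\min(c,\ell/3)$ there are finitely many $y_i\in e(I)Ne(J)$ such that
\[
\sum y_i^*y_i\le e(J),\qquad\Bigl\|\sum y_i^*y_i-e(J)\Bigr\|_1\le4\eta,\qquad\Bigl\|\sum y_iy_i^*-e(I)\Bigr\|_1\le4\eta,
\]
and such that $r=\sum\ve_i(y_i+y_i^*)$, with independent random signs $\ve_i$, satisfies $\E\,\cE(r)^2\le36\eta$.
\end{lem}

\begin{proof}
Choose a partial isometry $u$ from $e([L,L+\eta])$ to $e([0,\eta])$. Put
\[
U=\sum_{j\ge0}\alpha_{j\eta}(u),\qquad U_k=\frac1\eta\int_0^\eta e^{-2\pi ikt/\eta}\alpha_t(U)\,dt,\qquad
Y_{k,s}=e^{isx}e^{2\pi ikx/\eta}\,U_k\,e^{-isx}.
\]
Since $\alpha_{t+\eta}(U)=e([t+\eta,\infty))\alpha_t(U)$, we have $e(S)\alpha_t(U_k)=e^{2\pi ikt/\eta}e(S)U_k$ for $S\subset[\eta+t,\infty)$. Hence every linear combination $Y$ of the $Y_{k,s}$ satisfies
\begin{equation}\label{loc}
\begin{aligned}
e(S)\alpha_t(Y)&=e(S)Y&&\text{if }S\subset[\eta+t,\infty),\\
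e(S)Ye(S')&=0&&\text{if }\operatorname{dist}(S+L,S')>\eta .
\end{aligned}
\end{equation}
By the first line, $\|e(S)Y\|_2^2=\gamma(Y)|S|$ for intervals $S\subset[c,\infty)$, with a constant $\gamma(Y)$.

Put $y=e(I)Ye(J)$, and let $t,S$ be as in the definition of $\cE$. By \eqref{loc}, each of $\alpha_t(y)\hat e(S)$, $\hat e(S)y$, $\hat e(S)\alpha_t(y)$ and $y\hat e(S)$ differs from $e(S)Ye(S+L)$ by a term whose left support lies over two intervals of length $\eta$ at the ends of $S$. This term has $2$--norm at most $\sqrt{2\gamma(Y)\eta}$. Therefore
\begin{equation}\label{en}
\cE(y+y^*)\le6\sqrt{\gamma(Y)\eta}.
\end{equation}

Parseval's identity gives $\sum_k\gamma(Y_{k,s})=1$. For $a_k=e(I)U_ke(J)$, it also shows that $\sum a_k^*a_k\le e(J)$ and $\sum a_ka_k^*\le e(I)$, both with trace at least $\ell-2\eta$. Keep a finite set of $k$ with total trace at least $\ell-3\eta$. Fix $0<s_0<2\pi/\ell$, and take the family
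\[
m^{-1/2}\,e(I)Y_{k,js_0}e(J),\qquad 0\le j<m .
\]
The sum $\sum y_i^*y_i$ is an average of conjugates of $\sum a_k^*a_k$ by unitaries of $e(J)Ne(J)$, so it has the asserted properties. Let $\mathsf E$ be the trace preserving expectation of $e(I)Ne(I)$ onto the commutant of $xe(I)$. By the mean ergodic theorem, $\sum y_iy_i^*\to\mathsf E(\sum a_ka_k^*)$ as $m\to\infty$. This limit is at most $e(I)$ and has trace at least $\ell-3\eta$, so a large $m$ will do. For the random sum $Y$ we have $\E\gamma(Y)\le1$, and \eqref{en} concludes the proof.
\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb N$. By the properties of $\cE$, the set
\[
\cA=\bigl\{(y_n)\in M^\omega\colon\lim\nolimits_\omega\cE(y_n)=\lim\nolimits_\omega\cE(y_n^*)=0\bigr\}
\]
is a von Neumann subalgebra of the tracial ultrapower $M^\omega$. It contains $e(I)$ and $e(J)$.

\begin{lem}\label{glue}
The projections $e(I)$ and $e(J)$ are equivalent in $\cA$.
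\end{lem}

\begin{proof}
It suffices to show that $\tau^\omega(ze(I))=\tau^\omega(ze(J))$ for each central projection $z$ of $\cA$. Represent $z$ by self-adjoint contractions $z_n$ that commute with $e(I)$. Apply Lemma \ref{family} with $\eta=\eta_n\to0$, and suppress the index $n$ on $y_i$ and $r$. Let $F_R$ be the truncation to $[-R,R]$.

We first show that $r$ is close to $F_R(r)$. Put $\rho=\sum y_iy_i^*$ and $q=1_{(2,\infty)}(\rho)$. Then $\tau(q\rho)\le2\tau(q(\rho-e(I)))\le8\eta$. Let $a_i=(1-q)y_i+y_i^*(1-q)$ and $r'=\sum\ve_ia_i$. Then $\E\|r-r'\|_2^2\le16\eta$ and $\sum a_i^2\le2e(I)+e(J)$. Since $\tau(a_ia_ja_ia_j)\le\tau(a_i^2a_j^2)$, we get $\E\,\tau(r'^4)\le3\tau((\sum a_i^2)^2)\le15\ell$. The function $t-F_R(t)$ is $1$--Lipschitz and bounded in modulus by $t^2/R$. Hence
\begin{equation}\label{ui}
\bigl(\E\|r-F_R(r)\|_2^2\bigr)^{1/2}\le4\sqrt\eta+\sqrt{15\ell}/R .
\end{equation}

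Next, the supremum of $\|[z_n,y]\|_2$ over self-adjoint $y\in M$ with $\|y\|\le R$ and $\cE(y)\le\eta_n^{1/4}$ tends to zero along $\omega$. Otherwise, almost maximizers would define an element of $\cA$ that does not commute with $z$. By Lemma \ref{family}, $F_R(r)$ is such a $y$ with probability at least $1-36\sqrt{\eta_n}$. Together with \eqref{ui} for $R\to\infty$, this gives
\[
2\sum\nolimits_i\|[z_n,y_i]\|_2^2=\E\|[z_n,r]\|_2^2\longrightarrow0\qquad\text{along }\omega .
\]
Finally,
\[
\Bigl|\tau\Bigl(z_n\sum y_iy_i^*\Bigr)-\tau\Bigl(z_n\sum y_i^*y_i\Bigr)\Bigr|=\Bigl|\sum\tau([z_n,y_i]y_i^*)\Bigr|\le\Bigl(\ell\sum\|[z_n,y_i]\|_2^2\Bigr)^{1/2}\longrightarrow0,
\]
and the two sums on the left approximate $e(I)$ and $e(J)$.
\end{proof}

\begin{lem}\label{barrier}
For every $\ve>0$ there are self-adjoint $k\in M$ and $\chi\in D(\delta)$ such that
\[
\|\chi\|\le2,\qquad\chi-e((c+\ell,c+L))\in M,\qquad\|\delta\chi+i[k,\chi]\|_1<\ve .
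\]
\end{lem}

\begin{proof}
Let contractions $u_n\in e(I)Ne(J)$ represent a partial isometry $u\in\cA$ from $e(J)$ to $e(I)$. Taking $t=0$ in $\cE$ shows that $g(x)u=ug(x-L)$ for continuous $g$ on $I$. So $u$ and these functions generate a copy of $C(I)\otimes M_2$ in $M^\omega$, with $u=e_{12}$.

Let $\beta$ be a smooth function on $\R$ that is $0$ left of $c+\ell/3$ and $\pi/2$ right of $c+2\ell/3$. Let $0\le\zeta\le1$ be smooth, one on $[c+\ell/3,c+2\ell/3]$, and supported in $(c+\ell/4,c+3\ell/4)$. Let $\phi\in C_c^\infty(0,\ell/4)$ be a probability density, and put $r_n=\int\phi(t)\alpha_t(u_n)\,dt\in D(\delta)$. Since $u\in\cA$, we have $\|(\alpha_t(u_n)-u_n)\zeta(x-L)\|_2\to0$ along $\omega$, uniformly in $t\le\ell/4$. So $(r_n-u_n)\zeta(x-L)\to0$ and $\delta(r_n)\zeta(x-L)\to0$.

Put $g=\sin\beta\cos\beta$ and $y_n=g(x)r_n\zeta(x-L)$. Then $y_n$ and $\delta y_n$ lie in $e(I)Ne(J)$, and they represent $g(x)u$ and $-g'(x)u$, respectively. Define
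\[
\chi_n=\sin^2\beta(x)\cos^2\beta(x-L)+y_n+y_n^*,\qquad ik_n=\beta'(x)u_n-u_n^*\beta'(x).
\]
The $M$--components of $\chi_n$, $\delta\chi_n$ and $ik_n$ represent the matrix functions
\[
\Xi=\begin{pmatrix}\sin^2\beta&\sin\beta\cos\beta\\ \sin\beta\cos\beta&\cos^2\beta\end{pmatrix},\qquad-\Xi',\qquad\Upsilon=\beta'\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Since $[\Upsilon,\Xi]=\Xi'$, the elements $\delta\chi_n+i[k_n,\chi_n]\in M$ tend to zero along $\omega$ in $\|\cdot\|_2$, hence in $\|\cdot\|_1$.
\end{proof}

\begin{prop}\label{piece}
For $0<a<b<\infty$, the projection $e([a,b])$ is fixable.
\end{prop}

\begin{proof}
Choose mutually disjoint intervals $I_n,J_n\subset(a,b)$ with $|I_n|=|J_n|$, where the $I_n$ move to the left towards $a$, the $J_n$ move to the right towards $b$, and $I_1$ lies left of $J_1$. Apply Lemma \ref{barrier} to $I_n,J_n$ with $\ve=1/n$. The resulting $\chi_n$ and $k_n$ satisfy the hypotheses of Lemma \ref{flux}.
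\end{proof}

\begin{thm}\label{fixed}
If $\alpha$ fixes $Z$ pointwise, then $p$ has a nonzero fixable subprojection.
\end{thm}

\begin{proof}
Central parts of fixable projections are fixable. If $pNp$ has a nonzero abelian projection, let $p_1$ be one. Otherwise let $T(p_1)=\frac12$. Form $h$ as in Section \ref{vel}, with $f$ supported so close to $0$ that $\ve=\|h-p_1\|_2$ is small.

Suppose that $v=0$, and let $q_\lambda$ be fixable as in Proposition \ref{zero}. We have $\|q_\lambda-h\|_2\le3\|h-h^2\|_2\le9\ve$. So $\|q_\lambda-p_1\|_1$ is small, and therefore $T(q_\lambda)$ is close to $T(p_1)$ in $L^1(\mu)$. For small $\ve$ there is a nonzero central projection $z$ under the central support of $p_1$ such that $\frac12zT(p_1)\le zT(q_\lambda)\le\frac32zT(p_1)$. In the abelian case $zT(q_\lambda)$ is an integer-valued multiple of $zT(p_1)$, so $zq_\lambda\sim zp_1$. In both cases $0\ne zq_\lambda\precsim p$.

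Suppose that $v\ne0$, and let $e$ be a tower for $\theta$. Choose a central $z$ such that the center-valued trace of $ze([0,1])$ is bounded and nonzero. By Proposition \ref{piece}, $ze([1,1+\ell])$ is fixable. It is nonzero, and for small $\ell$ it is subequivalent to $p\otimes e_{11}$. Apply Observation \ref{pert}.
\end{proof}

\section{Moving center}\label{moving}

We keep Convention \ref{setting}, but no longer assume that $\alpha$ fixes $Z$. The algebra $\alpha_s(Z)$ commutes with $\alpha_t(N)$ for $t\ge s$. So the images of the center form a classical process, which we shall use as a clock.

Let $0\le g\le1$ generate $Z$. Let $\Omega$ be the compact metrizable space of \hl{paths} $y\in L^\infty(\R_+)$ with $0\le y\le1$, in the weak$^*$ topology. There is a unique homomorphism $C(\Omega)\to N$ that sends $y\mapsto\int\phi y$ to $\int\phi(t)\alpha_t(g)\,dt$ for $\phi\in L^1(\R_+)$. We extend it to bounded Borel functions, and use the same symbol for a function and its image. Then $\alpha_s$ acts by composition with the shift $y\mapsto y(\cdot+s)$.

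Let $\cF_t$ be the $\sigma$--algebra generated by $y|_{[0,t]}$. Its indicator functions commute with $\alpha_t(N)$. For $t'\ge t$ we have $\alpha_{t'}(p)\sim\alpha_t(p)$ within $\alpha_t(N)$. So the formulas
\[
\mathsf P(B)=\tau(1_B\alpha_t(p)),\qquad B\in\cF_t,
\]
are consistent. By Kolmogorov's theorem they define a probability measure $\mathsf P$ on $\Omega$.

\begin{lem}\label{dich}
Either there is a nonzero central projection $z_0$ with $z_0\alpha_t(z)=z_0z$ for all $z\in Z$ and $t\ge0$, or $\mathsf P$--almost no path is eventually constant.
\end{lem}

\begin{proof}
Let $c_t$ be the indicator of the event that $y$ is almost everywhere constant on $[0,t]$. Then $c_t\alpha_u(g)=c_tg$ for $u\le t$, and so $c_t\alpha_u(z)=c_tz$ for all $z\in Z$. Put $f_t=T(c_t\alpha_t(p))$. Every normal trace on $N$ that is finite at $p$ takes the same value at $c_t\alpha_t(p)$ and at $f_tp$. Hence
\[
f_{s+t}\le T\bigl(c_s\alpha_s(c_t\alpha_t(p))\bigr)=T(c_s\alpha_s(f_tp))=f_sf_t .
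\]
So $f_t$ decreases to a central projection $z_0$. From $z_0f_t=z_0$ we get $z_0(1-c_t)\alpha_t(p)=0$. As $z_0(1-c_t)$ commutes with $\alpha_t(N)$ and $p$ has central support $1$, it follows that $z_0\le c_t$. If $z_0\ne0$, this is the first alternative. If $z_0=0$, the probability that $y$ is constant on $[s,s+t]$ is $\tau(\alpha_s(f_tp))$, which tends to $0$ as $t\to\infty$.
\end{proof}

A \hl{stopping time} is a function $\rho\colon\Omega\to[0,\infty]$ with $\{\rho\le t\}\in\cF_t$ for all $t$. As usual, $\cF_\rho$ consists of the Borel sets $B$ with $B\cap\{\rho\le t\}\in\cF_t$ for all $t$. We put $\rho^s(y)=s+\rho(y(\cdot+s))$, which is again a stopping time.

Evaluating $\alpha$ at time $\rho$ need not give a normal map. We therefore evaluate at $\rho+r$, with an extra variable $r\in[0,1]$. Put $\tilde N=N\ot L^\infty[0,1]\subset\cN$, with the trace $\tilde\tau=\tau\otimes\int$, and let $\alpha$ act on the first factor. Define
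\[
W_\rho=\int_{[0,\infty)}1_{\{\rho\in du\}}\otimes S_{-u},\qquad\Lambda_\rho(x)=1_{[0,1]}W_\rho\,\pi(x)\,W_\rho^*1_{[0,1]} .
\]

\begin{lem}\label{stop}
The map $\Lambda_\rho$ is a normal homomorphism from $N$ into $\tilde N$. Its range commutes with $\cF_\rho$, and $\tilde\tau(\Lambda_\rho(p))=\mathsf P(\rho<\infty)$. Moreover:
\begin{enumerate}
\item $\alpha_s\circ\Lambda_\rho=\Lambda_{\rho^s}$ and $\Lambda_\rho\circ\alpha_s=\Lambda_{\rho+s}$.
\item $\Lambda_\rho$ and $\Lambda_{\rho'}$ agree after multiplication by $1_{\{\rho=\rho'\}}$.
\item If $\rho_j\to\rho$ pointwise and $\{\rho_j<\infty\}=\{\rho<\infty\}$, then $\Lambda_{\rho_j}(x)\to\Lambda_\rho(x)$ strongly.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\Lambda_\rho(x)$ is the conjugate under $W_\rho$ of the function $t\mapsto1_{\{\rho\le t\le\rho+1\}}\alpha_t(x)$. This function depends multiplicatively on $x$ and commutes with $\cF_\rho$. In particular, it lies in $N_\rho\ot L^\infty(\R)$, where $N_\rho$ is the commutant of $\rho$ in $1_{\{\rho<\infty\}}N1_{\{\rho<\infty\}}$.

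Conjugation by $W_\rho$ is an automorphism of this algebra which preserves $\tau\otimes\int$. This is clear for translation by a countably valued function of $\rho$. In general, approximate $\rho$ by such functions. Lower semicontinuity shows that the trace does not increase, and the same holds for the inverse. Therefore $\tilde\tau(\Lambda_\rho(p))=\int\mathsf P(\rho\le t\le\rho+1)\,dt=\mathsf P(\rho<\infty)$.

The first item follows from $\pi(\alpha_s(x))=1_{[0,\infty)}S_{-s}\pi(x)S_s$. The other two follow from the corresponding properties of $W_\rho$.
\end{proof}

\begin{ob}\label{transport}
Let $\rho\le\rho'$ be stopping times and $\eta>0$. Choose a partial isometry $v$ from $\alpha_\eta(p)$ to $p$, and put $v_0=p$ and $v_{k+1}=v_k\alpha_{k\eta}(v)$. Let $d=\lceil(\rho'-\rho)/\eta\rceil$, with $d=\infty$ where $\rho'=\infty$, and put
\[
V^\eta(\rho,\rho')=\sum_{k\ge0}\Lambda_\rho(v_k)1_{\{d=k\}} .
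\]
For $l\ge k$, the element $\Lambda_\rho(v_k^*v_l)=\Lambda_{\rho+k\eta}(v_{l-k})$ commutes with $\{d=k\}\in\cF_{\rho+k\eta}$. So the summands have orthogonal ranges. It follows that $V^\eta(\rho,\rho')$ is a partial isometry from $\Lambda_{\rho+\eta d}(p)$ into $\Lambda_\rho(p)$. It commutes with $\cF_\rho$. As $\eta\to0$, its initial projection converges strongly to $\Lambda_{\rho'}(p)$.
\end{ob}

\begin{lem}\label{marks}
There is a stopping time $\sigma$ such that, for each path, $s\mapsto\sigma^s$ is nondecreasing and left continuous, and takes only finitely many values in each bounded interval. Unless the path is eventually constant, $\sigma^s<\infty$ for all $s$.
\end{lem}

\begin{proof}
Consider the functions $F(t)=\pm\int_t^{t+u}y$ with rational $u\in(0,1]$. They are $1$--Lipschitz in $t$ and jointly continuous in $(t,y)$. Enumerate by $j=1,2,\ldots$ all triples $(F,a,b)$ with rational $a<b$. Let $\sigma_j$ be the least $t$ such that $F(t)\ge b$ and $F(t')\le a$ for some $t'\le t$. Then $\sigma=\min_j(\sigma_j+j)$ is a stopping time.

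Each $\sigma_j^s$ is nondecreasing in $s$. Between two of its finite values, $F$ descends from $b$ to $a$, so they are at least $b-a$ apart. This gives local finiteness for $\sigma^s$. Left continuity follows because $\sigma$ is lower semicontinuous on $\Omega$. If $\sigma^s=\infty$, then all $F$ are constant on $[s,\infty)$, and hence so is $y$.
\end{proof}

\begin{thm}\label{move}
If $\mathsf P$--almost no path is eventually constant, then $p$ is fixable.
\end{thm}

\begin{proof}
Let $\sigma=m_1\le m_2\le\cdots$ list the distinct finite values of $s\mapsto\sigma^s$, followed by $\infty$ if there are only finitely many. By left continuity, rational $s$ suffice to find them. So the $m_n$ are stopping times, and they are finite $\mathsf P$--almost surely. Let $\nu_s$ be the number of values smaller than $\sigma^s$. With $m_\infty=\infty$ we have
\begin{equation}\label{cov}
m_n^s=m_{\nu_s+n},\qquad\nu_{s+t}(y)=\nu_s(y)+\nu_t(y(\cdot+s)),\qquad\{\nu_s=k\}\in\cF_{m_{k+1}} .
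\end{equation}
Let $\cC$ be the set of bounded sequences $(x_n)_{n\ge1}$ in $\tilde N$ such that $x_n$ commutes with $\cF_{m_n}$ and
\[
\alpha_s(x_n)=\sum_{k\ge0}1_{\{\nu_s=k\}}x_{n+k}\qquad\text{for all }s,n .
\]
By the last part of \eqref{cov}, $\cC$ is a $\sigma$--weakly closed $*$--algebra. It has the faithful normal trace $\sum2^{-n}\tilde\tau(x_n)$.

Put $p_n=\Lambda_{m_n}(p)$. By \eqref{cov} and Lemma \ref{stop}, the sequences $(p_n)$, $(p_{n+1})$ and $(V^\eta(m_n,m_{n+1}))$ belong to $\cC$, and the first two have trace $1$. By Observations \ref{transport} and \ref{lim}, the first two are equivalent in $\cC$. So there is $(V_n)\in\cC$ with $V_n^*V_n=p_{n+1}$ and $V_nV_n^*=p_n$. Define
\[
w_s=\sum_{k\ge0}V_1\cdots V_k\,1_{\{\nu_s=k\}},
\]
where the empty product is $p_1$. Since $1_{\{\nu_s=k\}}$ commutes with $V_n$ and $p_n$ for $n>k$, the summands have orthogonal ranges, and $w_s^*w_s=\sum_k1_{\{\nu_s=k\}}p_{k+1}=\alpha_s(p_1)$. This projection is $\Lambda_{\sigma^s}(p)$ and has trace $1$. So $w_sw_s^*=p_1$. Furthermore,
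\[
w_s\alpha_s(w_t)=\sum_{k,l}V_1\cdots V_k\,V_{k+1}\cdots V_{k+l}\,1_{\{\nu_s=k\}}\,\alpha_s(1_{\{\nu_t=l\}})=w_{s+t}.
\]
Thus $w$ is a measurable family in $\tilde N$ that satisfies \eqref{cocdef} for $p_1$.

The same two observations, applied to $0\le m_1$, give $p_1\sim\Lambda_0(p)$. And $\Lambda_0(p)$, the function $r\mapsto\alpha_r(p)$, has the same center-valued trace as $p\otimes1$. So we may move $w$ to $p\otimes1$. Choose a jointly measurable representative $w_s(r)\in N$. By Fubini's theorem, for almost every $r$ it satisfies \eqref{cocdef} for almost all $(s,t)$. Apply Corollary \ref{meas}.
\end{proof}

\section{Classification}\label{class}

We now drop Convention \ref{setting} and assemble the pieces.

\begin{thm}\label{main}
Let $\alpha$ be an $E_0$--semigroup on a $W^*$--algebra $N$. A projection $p\in N$ is fixable if and only if $\alpha_t(p)\sim p$ for all $t\ge0$.
\end{thm}

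\begin{proof}
Necessity is clear. Let $p$ be admissible.

(i) \emph{If $p$ is finite and nonzero, it has a nonzero fixable subprojection.} By Proposition \ref{amp}, $p^\infty$ is fixable. By Observation \ref{pert} we may therefore assume that $N=pNp\ot\sB(\K)$ and $p=1\otimes e_{11}$.

Choose a normal trace $\tau_0$ with $\tau_0(p)=1$. Enumerate $\Q_+$ as $(t_n)$, and put $\tau=\sum2^{-n}\tau_0\circ\alpha_{t_n}$. Let $z$ be the support of this trace. For rational $t$ we have $\tau(\alpha_t(1-z))=0$, that is, $z\le\alpha_t(z)$. By continuity this holds for all $t$. By Proposition \ref{ext} we may pass to $z\alpha$, and so assume that $\tau$ is faithful.

For $s\in\Q_+$ choose a partial isometry $v_s$ from $\alpha_s(p)$ to $p$. Let $N_0$ be generated by the elements $\alpha_t(1\otimes e_{ij})$ and $\alpha_t(v_s)$ with $s,t\in\Q_+$. It is invariant, countably generated and countably decomposable, so it has separable pre-dual. By Observation \ref{lim}, $p$ is admissible in $N_0$. Replacing $N$ by $N_0$, we are in the setting of Convention \ref{setting}.

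Now apply Lemma \ref{dich}. In the first case $z_0\le\alpha_t(z_0)$, and $z_0\alpha$ fixes the center of $z_0N$. Then Theorem \ref{fixed} and Proposition \ref{ext} give the claim. In the second case Theorem \ref{move} gives it.

(ii) \emph{If $p$ is finite, it is fixable.} Let $q$ be the sum of a maximal orthogonal family of nonzero fixable subprojections of $p$. Then $q$ is fixable. By finiteness, $p-q$ is admissible. So $p-q=0$ by (i).

(iii) \emph{The general case.} Let $z$ be the largest central projection such that $zp$ is finite. The projection $z\alpha_t((1-z)p)$ is finite, and it is the image of a properly infinite or zero projection under a homomorphism. So it vanishes. As $(1-z)p$ has central support $1-z$, we get $z\le\alpha_t(z)$. By (ii) and Proposition \ref{ext} there is a fixable $q\precsim p$ with $zq\sim zp$.

Let $1-z_1$ be the largest central projection on which $q\sim p$, and put $e=z_1p$. If $z_1=0$ we are done. Otherwise $e$ is properly infinite, since $z_1\le1-z$. We have $\alpha_1((1-z_1)p)\precsim\alpha_1(q)\sim q$, and hence
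\[
e\oplus e\sim e\precsim\alpha_1(p)\precsim\alpha_1(e)\oplus q .
\]
On a central part of $z_1$ where $\alpha_1(e)\precsim q$, this gives $e\oplus e\precsim q\oplus q$, and so $e\precsim q$. By the choice of $z_1$, such a part is zero. By the comparison theorem, $z_1q\precsim\alpha_1(e)$, and therefore $e\precsim\alpha_1(e)\oplus\alpha_1(e)\sim\alpha_1(e)$.

It follows that $e_*=\bigoplus_{n\ge0}\alpha_n(e)$ satisfies $\alpha_1(e_*)\sim e_*$. Proposition \ref{amp} gives a fixable $q'$ with
\[
e\precsim q'\precsim\bigoplus\nolimits_{t\in\Q_+}\alpha_t(e)^\infty\precsim(1-z)p .
\]
The last step uses $z\alpha_t(e)=0$. Now $q\oplus q'$ is fixable and equivalent to $p$.
\end{proof}

To translate this to modules, we use the following facts from \cite{Ske16}. Modules are strongly full $W^*$--modules over $\cB$. Product systems are strongly continuous in the sense of \cite[Definition 12.1]{Ske16}, and their isomorphisms are continuous.
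\begin{itemize}
\item[(a)] An $E_0$--semigroup $\vartheta$ on $\sB^a(E)$ has an associated product system, with unitaries $E\sod E_t\to E$ that carry $a\odot\id$ to $\vartheta_t(a)$. Its isomorphism class does not change under amplification, or under conjugation with a unitary between modules (Sections 6, 11 and 12).
\item[(b)] Two $E_0$--semigroups on the same $\sB^a(E)$ have isomorphic product systems if and only if they are equivalent via a strongly continuous unitary cocycle (Theorem 12.3).
\item[(c)] Every strongly full product system is associated with an $E_0$--semigroup on some $\sB^a(F)$ (Theorem 12.4).
\item[(d)] For each module $E$, we have $\overline{E^{\mathfrak n}}^s\cong\overline{\cB^{\mathfrak n}}^s$ for all sufficiently large cardinals $\mathfrak n$ (Proposition 11.4).
\end{itemize}

\begin{thm}\label{classthm}
Let $E$ be a strongly full $W^*$--module over a $W^*$--algebra $\cB$. Taking the associated product system is a bijection from
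\begin{enumerate}
\item the $E_0$--semigroups on $\sB^a(E)$, up to equivalence by strongly continuous unitary cocycles, onto
\item the isomorphism classes of strongly continuous product systems $E^\odot$ of $W^*$--correspondences over $\cB$ with $E\sod E_t\cong E$ for each $t\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
The map is well-defined and injective by (a) and (b). Let $E^\odot$ satisfy \eqref{nec}. Then it is strongly full, so by (c) it comes from an $E_0$--semigroup $\alpha$ on $N=\sB^a(F)$. By (d), after amplifying $F$ we may assume that $E=pF$ and $\overline{E^{\mathfrak n}}^s\cong\overline{F^{\mathfrak n}}^s$ for some $\mathfrak n$. By (a), $\alpha_t(p)F\cong E\sod E_t\cong pF$. So $p$ is admissible, and by Theorem \ref{main} it carries a cocycle $w$.

Put $\vartheta_t=w_t\alpha_t(\cdot)w_t^*$ on $pNp=\sB^a(E)$. Let $u$ be a partial isometry from $p\otimes1$ to $1\otimes1$ in $N\ot\sB(\mathbb C^{\mathfrak n})$. Then $u(w_t\otimes1)(\alpha_t\otimes\id)(u^*)$ is a strongly continuous unitary cocycle. It perturbs $\alpha\otimes\id$ into the conjugate of $\vartheta\otimes\id$ under $u$. By (a) and (b), the product system of $\vartheta$ is isomorphic to $E^\odot$.
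\end{proof}

For $E=\cB$ the theorem classifies the $E_0$--semigroups on an arbitrary $W^*$--algebra. For type II$_1$ factors it supplies the existence statement that corresponds to the complete invariant of \cite{Ale04}, which is phrased there in terms of the commutant system.

\begin{cor}
A strongly continuous product system over a type II$_1$ factor $\cB$ is the product system of an $E_0$--semigroup on $\cB$ if and only if the right module $E_1$ has dimension one.
\end{cor}

\begin{proof}
Necessity is clear. The dimension $d(t)$ of $E_t$ is multiplicative, and $d(1)=1$ forces $0<d(t)<\infty$ for all $t$. In particular, the system is strongly full. In the notation of the last proof with $E=\cB$, we have $d(t)=\tau(\alpha_t(p))$, where $\tau(p)=1$. So $d$ is lower semicontinuous. Hence $d=1$, which is \eqref{nec}.
\end{proof}

\begin{cor}
Let $M$ be a von Neumann algebra with separable pre-dual, and let $(\beta,c)$ be a Borel cocycle action of $\R$ on $M$, so that $\beta_s\beta_t=\Ad c(s,t)\circ\beta_{s+t}$ and $c(r,s)c(r+s,t)=\beta_r(c(s,t))c(r,s+t)$. Then there is a Borel family of unitaries $v_t\in M$ with $v_s\beta_s(v_t)c(s,t)=v_{s+t}$. In particular, $\Ad v_t\circ\beta_t$ is a flow.
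\end{cor}

\begin{proof}
The statement holds for properly infinite algebras by \cite{Sut80}; see also \cite[Section 2.2]{MaTo16}. Let $u_t$ be such a family for $(\beta\otimes\id,c\otimes1)$ on $M\ot\sB(\K)$, and put $\alpha_t=\Ad u_t\circ(\beta_t\otimes\id)$. This is a Borel action, hence a continuous one. The projection $p=1\otimes e_{11}$ is admissible, since $\alpha_t(p)=u_tpu_t^*$. Let $w$ be a cocycle on $p$, extended to $\R$ by $w_{-t}=\alpha_{-t}(w_t^*)$. Then $v_t=w_tu_t$ is a unitary of the corner $M\otimes e_{11}$, and it satisfies the required identity.
\end{proof}

\begin{ex}\label{scal}
Condition \eqref{nec} is a real restriction. Let $\cB$ be the hyperfinite type II$_1$ factor, and let $\alpha$ be a flow on $\cB\ot\sB(\K)$ with $\tau\circ\alpha_t=e^{-t}\tau$. Its product system is strongly full and strongly continuous, and $E_t$ has dimension $e^{-t}$. So it occurs on no finite module. Moreover, no $E_t$ with $t>0$ has a unit vector, since a unit vector generates a submodule of dimension one. This disproves the conjecture in \cite[Appendix B.1]{Ske16} that all members of a strongly full strongly continuous product system have unit vectors.
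\end{ex}

\end{document}
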